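\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{de}[theo]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\dsr}{d_{\mathit{SR}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Geodesic curvature in sub-Riemannian geometry]{On sub-Riemannian geodesic curvature\\ in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach geodesic curvature vectors to a smooth unit speed horizontal curve $\zeta$ in a sub-Riemannian manifold of any dimension, rank and step. When the jet of $\zeta$ lies in an explicit open dense set, we prove that the squared distance between two points of $\zeta$ is a $C^\infty$ function of their parameters up to the diagonal, and that
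\[
\dsr^2(\zeta(t),\zeta(t+\eps))=\eps^2-\frac{(r!)^2}{(2r)!\,(2r+1)!}\,\|\kappa_r(t)\|^2\,\eps^{2r+2}+O(\eps^{2r+3}),
\]
where $r$ is determined by the Lie brackets along the curve. This contains the theorem of Barilari and Kohli on three-dimensional contact manifolds, where $r=2$. In step two, the first correction is an even power of $\eps$, or is flat, for every smooth curve at every time. In step three this is false: a curve without abnormal arcs can have a correction of order $\eps^{14/3}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a Riemannian manifold, geodesic curvature can be recovered by comparing short arcs with their chords. A smooth unit speed curve $\zeta$ satisfies
\begin{equation}\label{eq:riem}
d^2(\zeta(t),\zeta(t+\eps))=\eps^2-\frac{\|\nabla_{\dot\zeta}\dot\zeta(t)\|^2}{12}\,\eps^4+O(\eps^5).
\end{equation}
The existence of this expansion is immediate, because $d^2$ is smooth near the diagonal. A squared sub-Riemannian distance has no such smoothness, so both the existence and the order of a corrective term are in question.

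For horizontal curves in the Heisenberg group the question was answered by Kohli \cite{Ko1}, from the explicit form of the distance. Other notions of curvature for curves in that group appear in \cite{DV,BTV}. Barilari and Kohli \cite{BK} then treated all three-dimensional contact manifolds. They defined a function $k_\zeta$, which vanishes identically exactly on geodesics, and proved that
\begin{equation}\label{eq:BK}
\dsr^2(\zeta(t),\zeta(t+\eps))=\eps^2-\frac{k_\zeta^2(t)}{720}\,\eps^6+o(\eps^6).
\end{equation}
Their proof shows that the angle between $\zeta$ and the gradient of the distance from $\zeta(t)$ is of class $C^2$. Contact structures of higher dimension are considered in Kohli's thesis \cite{Ko2} where, as reported in \cite{BK}, the order six is found to be tied to rank two. We know of no such result beyond contact structures. Expansions of the distance of a different kind are studied in \cite{ABR}, near a geodesic, and in \cite{BHY}, along orbits of dilations.

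The aim of this paper is to find the formula behind \eqref{eq:riem} and \eqref{eq:BK} on an arbitrary sub-Riemannian manifold, to extend it to all orders, and to show where it stops being true.

\subsection{Statements of the results}
Let $M$ be a connected manifold of dimension $n$, with a bracket-generating distribution $\Delta$ of constant rank $k\ge2$ and a metric $g$ on $\Delta$. Throughout, $\zeta:I\to M$ is a smooth horizontal curve of unit speed on an open interval, and $\T$ is a local horizontal extension of $\dot\zeta$.

Following \cite{ABR}, the \emph{flag} of $\zeta$ at $t$ is
\[
\F^j(t)=\operatorname{span}\{(\ad\T)^lX(\zeta(t)) : X\text{ horizontal},\ 0\le l<j\},\qquad \F^0(t)=0.
\]
We also set
\[
K_j(t)=\{X(\zeta(t)) : X\text{ horizontal},\ (\ad\T)^jX(\zeta(t))\in\F^j(t)\},
\]
and denote by $\pi_j$ the orthogonal projection of $\Delta_{\zeta(t)}$ onto $K_j(t)$. The spaces $\F^{j+1}(t)$ and $K_j(t)$ depend only on the $j$-jet of $\zeta$ at $t$.

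\begin{de}
The curve $\zeta$ is \emph{$m$-regular} at $t$ if $\dim\F^2,\dots,\dim\F^{m+1}$ are constant near its $m$-jet at $t$, in the space of $m$-jets of horizontal curves. It is \emph{regular} at $t$ if it is $m$-regular for all $m$.
\end{de}

\begin{prop}\label{p:regular}
An $n$-regular jet is regular and satisfies $\F^n=TM$. Regular jets form an open dense subset of the $n$-jets of unit speed horizontal curves.
\end{prop}

Curvature will measure the deviation of $\zeta$ from an osculating geodesic.

\begin{de}
The \emph{osculating order} $\nu(t)\in\{1,2,\dots,\infty\}$ is the supremum of the integers $m$ such that some normal geodesic $\gamma$ has the same $m$-jet as $\zeta$ at $t$. For an integer $1\le m\le\nu(t)$ and such a $\gamma$, the \emph{$m$-th geodesic curvature} of $\zeta$ is the vector
\[
\kappa_m(t)=\pi_m\big(\zeta^{(m+1)}(t)-\gamma^{(m+1)}(t)\big).
\]
\end{de}

The difference of derivatives is a horizontal vector, independent of coordinates.

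\begin{prop}\label{p:curv}
The vector $\kappa_m(t)$ does not depend on $\gamma$ and is orthogonal to $\dot\zeta(t)$. It vanishes if and only if $m<\nu(t)$. Moreover
$\dsr^2(\zeta(t),\zeta(t+\eps))=\eps^2+O(\eps^{2m+2})$.
\end{prop}

Our main result is the following.

\begin{theo}\label{t:main}
Suppose that $\zeta$ is regular at $t_0$. Then $\dsr(\zeta(s),\zeta(t))/|s-t|$ extends to a $C^\infty$ function near $(t_0,t_0)$. If $r$ is the least integer with $\dim K_r(t_0)\ge2$, then for $t$ near $t_0$ we have $\nu(t)\ge r$ and
\begin{equation}\label{eq:main}
\dsr^2(\zeta(t),\zeta(t+\eps))=\eps^2-\frac{(r!)^2}{(2r)!\,(2r+1)!}\,\|\kappa_r(t)\|^2\,\eps^{2r+2}+O(\eps^{2r+3}).
\end{equation}
\end{theo}

For $r=1$ and $r=2$ the constant is $1/12$ and $1/720$. The next theorem gives the first nonzero correction also where $\kappa_r$ vanishes. Its hypothesis is weaker than regularity and allows abnormal curves.

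\begin{theo}\label{t:lead}
If $1\le m\le\nu(t)$ and $\zeta$ is $m$-regular at $t$, then
\[
\dsr^2(\zeta(t),\zeta(t+\eps))=\eps^2-\eps^{2m+2}\sum_{j=1}^m b_{m,j}\,\|\pi_j\kappa_m(t)\|^2+O(\eps^{2m+3}),
\]
where
\[
b_{m,j}=(2j+1)\left(\frac{m!}{(m-j)!\,(m+j+1)!}\right)^2,\qquad\text{so that}\qquad b_{m,m}=\frac{(m!)^2}{(2m)!\,(2m+1)!}.
\]
\end{theo}

On a contact manifold of any dimension every curve is regular. In dimension three we obtain a full asymptotic series, beginning with
\begin{equation}\label{eq:3D}
\dsr^2(\zeta(t),\zeta(t+\eps))=\eps^2-\frac{k_\zeta^2(t)}{720}\,\eps^6-\frac{k_\zeta(t)k_\zeta'(t)}{720}\,\eps^7+O(\eps^8).
\end{equation}
In rank two, $r=n-1$. For instance, the correction is $-\|\kappa_3\|^2\eps^8/100800$ on an Engel manifold. These cases are worked out in Section~\ref{s:curv}.

It is natural to ask whether the first correction has order $2\nu(t)+2$ with no assumption on the curve. The answer is yes in step two and no in step three.

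\begin{theo}\label{t:step2}
Suppose that $T_{\zeta(t)}M$ is spanned by the values of $X$, $[X,Y]$ and $[\T,[X,Y]]$, with $X,Y$ horizontal. This holds for every $\zeta$ and $t$ if $\Delta$ has step at most two. If $m=\nu(t)$ is finite, there is $c(t)>0$ such that
\[
\dsr^2(\zeta(t),\zeta(t+\eps))=\eps^2-c(t)\,\eps^{2m+2}+o(\eps^{2m+2}).
\]
If $\Delta$ has step at most two, then for $t$ in an open dense subset of $I$ either $\nu(t)=\infty$ or $c(t)=b_{m,m}\|\kappa_m(t)\|^2$.
\end{theo}

The hypothesis is the medium-fat condition of \cite{ASa} in the direction $\dot\zeta(t)$. When $\nu(t)=\infty$, the correction is $O(\eps^N)$ for all $N$ by Proposition~\ref{p:curv}.

\begin{theo}\label{t:counter}
Let $q\ge1$ and $N>4q$ be integers, and let $\beta=(2N-2)/(4q-1)$. There are a polynomial sub-Riemannian structure of rank three in dimension $N+2$ and a curve $\zeta$, with $\nu\equiv1$, $\F^N=TM$ and all $\dim\F^j(t)$ independent of $t$, such that
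\[
C^{-1}|\eps|^{2+\beta}\le\eps^2-\dsr^2(\zeta(t),\zeta(t+\eps))\le C|\eps|^{2+\beta}
\]
for some $C>0$, all $t$ and all small $\eps$. For $q=1$ and $N=5$ the structure has step three and the exponent is $14/3$.
\end{theo}

These exponents are dense in $[4,\infty)$. The curves are ample and equiregular in the sense of \cite{ABR}, so these two conditions cannot replace regularity. Smoothness in Theorem~\ref{t:main} can fail without regularity even in step two (Remark~\ref{r:cusp}). For curves outside Theorems~\ref{t:lead} and~\ref{t:step2}, our only general statement is the bound in Proposition~\ref{p:curv}.

\subsection{Strategy of the proof of Theorem~\ref{t:main}}
We do not differentiate the distance. We deform the arc $\zeta|_{[t,t+\eps]}$ into a geodesic while keeping its endpoints. The proof has four steps.
\begin{itemize}
\item[(a)] Each linear relation among the brackets defining the flag gives an infinitesimal variation with fixed endpoints. Its leading part is a Legendre polynomial, which explains the constants $b_{m,j}$.
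\item[(b)] For a regular curve the relations persist on nearby curves. On Taylor polynomials, the variations then generate complete flows.
\item[(c)] These flows are not small on jets, but they preserve the flag. They can therefore be repeated until the curve is a geodesic to any given order.
\item[(d)] An implicit function theorem turns this into an exact geodesic, whose covector is smooth in $(t,\eps)$ across $\eps=0$.
\end{itemize}
Step (a) is the classical parametrization of the solutions of an underdetermined linear system, see \cite[\S2.3.8]{Gr} and \cite{AMP}. Step (d) uses Tougeron's device \cite{To}. The main point is (c).

\subsection{Structure of the paper}
Section~\ref{s:prel} fixes notation. Sections~\ref{s:flag} and~\ref{s:curv} concern the flag and the geodesic curvature, and Section~\ref{s:def} constructs the deformations. Theorems~\ref{t:lead} and~\ref{t:main} are proved in Sections~\ref{s:exp} and~\ref{s:reg}, and Theorems~\ref{t:step2} and~\ref{t:counter} in Section~\ref{s:sing}. A lemma on quadratic maps is left to the Appendix.

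\section{Preliminaries}\label{s:prel}

We refer to \cite{ABB} for background. Fix coordinates $x$ near a point $p$ and an orthonormal frame $X_1,\dots,X_k$, which identifies the fibers of $\Delta$ with $\R^k$. Write $X_u=\sum u_aX_a$. The trajectory $x_u$ of a control $u$ solves $\dot x=X_{u(s)}(x)$, $x(0)=p$. We argue on $[0,\eps]$ with $\eps>0$. The same arguments apply on $[\eps,0]$ when $\eps<0$. For controls, $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2$. Recall that $\dsr^2(p,p')$ is the infimum of $\eps\|u\|^2$ under the constraint $x_u(\eps)=p'$. By the ball-box theorem there is $\vartheta\in(0,1]$ such that, near $p$,
\begin{equation}\label{eq:holder}
\dsr(p',p'')\le C|p'-p''|^{\vartheta}.
\end{equation}

Define $h:T^*M\to\R^k$ by $h_a(\lambda)=\la\lambda,X_a\ra$. An \emph{adjoint lift} of $x_u$ is a solution of $\dot\lambda=\sum u_a\vec h_a(\lambda)$ over $x_u$. In coordinates it is a row vector with $\dot\lambda=-\lambda\,\partial_xX_u$. For the lift starting at $\lambda\in T_p^*M$ we put
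\[
h_{u,\lambda}(s)=h(\lambda(s)),\qquad \rho_{u,\lambda}=u-h_{u,\lambda}.
\]
The function $h_{u,\lambda}$ is linear in $\lambda$. The normal geodesic $\gamma_\lambda$ is the trajectory whose control $u_\lambda$ satisfies $\rho_{u_\lambda,\lambda}=0$. If $\delta x$ is the variation of $x_u$ produced by a variation $v$ of $u$, then
\begin{equation}\label{eq:first}
\la\lambda(\eps),\delta x(\eps)\ra=(h_{u,\lambda},v).
\end{equation}
For bounded data, Gronwall's inequality gives
\begin{equation}\label{eq:gron}
|x_u(s)-x_w(s)|+|h_{u,\lambda}(s)-h_{w,\lambda}(s)|\le C\int_0^s|u-w|.
\end{equation}
Taking $w=u_\lambda$ and using Gronwall's inequality again, we get
\begin{equation}\label{eq:res}
|u(s)-u_\lambda(s)-\rho_{u,\lambda}(s)|\le C\int_0^s|u-u_\lambda|\le C'\int_0^s|\rho_{u,\lambda}|.
\end{equation}

The following is a quantitative form of the local minimality of normal geodesics.

\begin{lem}\label{l:energy}
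Fix $R>0$. If $|\lambda|\le R$, $\sup|u|\le R$, $\|u+v\|^2\le R^2\eps$ and $\eps$ is small, then
\begin{equation}\label{eq:energy}
\|u+v\|^2-\|u\|^2=\|v\|^2+2(\rho_{u,\lambda},v)+O\big(\eps\|v\|^2+|x_{u+v}(\eps)-x_u(\eps)|\big).
\end{equation}
Moreover
\begin{equation}\label{eq:calib}
0\le\eps\|u\|^2-\dsr^2(p,x_u(\eps))\le2\eps\|\rho_{u,\lambda}\|^2.
\end{equation}
The constants and the bound on $\eps$ are locally uniform in $p$.
\end{lem}

\begin{proof}
Let $z=x_{u+v}-x_u$. Then $|z|\le C\sqrt\eps\,\|v\|$, and the adjoint equation gives
\[
\tfrac{d}{ds}\la\lambda(s),z\ra=h_{u,\lambda}\cdot v+O(|z||v|+|z|^2).
\]
Hence $(h_{u,\lambda},v)=O(\eps\|v\|^2+|z(\eps)|)$, which is \eqref{eq:energy}. If $z(\eps)=0$ and $\eps$ is small, the right side of \eqref{eq:energy} is at least $\frac12\|v\|^2+2(\rho_{u,\lambda},v)\ge-2\|\rho_{u,\lambda}\|^2$. This proves \eqref{eq:calib}.
\end{proof}

\section{The flag of a horizontal curve}\label{s:flag}

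\subsection{Description by adjoint lifts}
The space $\mathcal J^j$ of $j$-jets of horizontal curves has coordinates $(x,u,\dot u,\dots,u^{(j-1)})$. For a vector field $Y$ along a trajectory set $DY=\dot Y-(\partial_xX_u)Y$. Then $\frac d{ds}\la\lambda,Y\ra=\la\lambda,DY\ra$ for every adjoint lift.

If $\T=\sum\T_aX_a$, then $[\T,Y]=DY-\sum(Y\T_a)X_a$ along the curve. By induction, $(\ad\T)^j\sum f_aX_a-\sum f_aD^jX_a$ is a combination, with smooth coefficients, of the $D^lX_a$ with $l<j$. Thus
\[
\F^j=\operatorname{span}\{D^lX_a:l<j\},\qquad K_j=\Big\{c\in\R^k:\sum c_aD^jX_a\in\F^j\Big\}.
\]
This shows that these spaces are independent of $\T$, and it defines them for all jets. The vectors $D^jX_a$ are smooth on $\mathcal J^j$ and polynomial in $u,\dots,u^{(j-1)}$. The $j$-th derivative of $h$ along an adjoint lift is $h^{(j)}=(\la\lambda,D^jX_a\ra)_a$.

At time $0$, the annihilator of $\F^j$ is
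\[
\Lambda_j=\{\lambda\in T_p^*M:h_{u,\lambda}(s)=O(s^j)\}.
\]
Define $S_j:\Lambda_j\to\R^k$ by $h_{u,\lambda}(s)=s^jS_j\lambda+O(s^{j+1})$. Its kernel is $\Lambda_{j+1}$ and its image is $W_j:=K_j^\perp$. In particular $\dim\F^{j+1}-\dim\F^j=k-\dim K_j$.

\begin{de}
A \emph{relation of order $j$} is a family $c=(c_0,\dots,c_j)$ of smooth $\R^k$-valued functions on an open subset of $\mathcal J^j$ such that $\sum_{l=0}^jc_l\cdot h^{(l)}=0$ for all covectors $\lambda$.
\end{de}

Near a $j$-regular jet, relations are the sections of the kernel of a bundle map of constant rank. So every vector of $K_j$ is the value of the leading coefficient $c_j$ of some relation. Differentiating a relation along trajectories raises its order and keeps its leading coefficient. Therefore
\begin{equation}\label{eq:nested}
K_j\subset K_l\quad\text{and}\quad W_j\supset W_l\qquad\text{for all }l\ge j,\text{ at a $j$-regular jet}.
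\end{equation}
The relation $u\cdot h^{(1)}=0$ always holds, so $\dot\zeta\in K_j$ for all $j\ge1$.

\begin{lem}\label{l:same}
Suppose that two jets at the same point have the same $\dim\F^j$ for $j\le m+1$. If one of them is $m$-regular, so is the other.
\end{lem}

\begin{proof}
The minors of the matrix $(D^lX_a)_{l<j}$ are polynomial for fixed $x$. Those that vanish near the first jet therefore vanish at all jets with nearby base point. So the dimensions at the second jet are locally maximal. Being lower semicontinuous, they are locally constant.
\end{proof}

\subsection{Regular jets: proof of Proposition~\ref{p:regular}}
By lower semicontinuity, $n$-regular jets are open and dense in $\mathcal J^n$. Reparametrization replaces $\T$ by a nonzero multiple and preserves the flag. Hence they are also open and dense among unit speed jets.

Near an $n$-regular jet we have $\F^{j+1}=\F^j$, that is $K_j=\R^k$, for some $j\le n$. By \eqref{eq:nested}, $\F^l=\F^n$ there for all $l\ge n$. So the jet is regular, and $\F^n$ is invariant under $D$.

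It remains to see that $\F^n=TM$. This is a form of the genericity of nonsingular controls \cite{So}, and we include the argument. After permuting coordinates, $\F^n$ is the graph of a matrix $f$ that depends smoothly on the jet. Invariance under $D$ gives an equation $\frac d{ds}f=G(x,u,f)$ along all nearby trajectories. If $u^{(l)}$, $l\ge0$, were the highest derivative on which $f$ depends, only the left side would depend on $u^{(l+1)}$. Hence $f=f(x)$. Thus $\F^n$ is a distribution that contains $\Delta$ and is invariant under $\ad X_u$ for an open set of $u\in\R^k$, hence for all $u$. It contains all iterated brackets, so it equals $TM$.\qed

\begin{rem}\label{r:along}
Let $I'\subset I$ be the open dense set where the functions $t\mapsto\dim\F^j(t)$, $j\le n+1$, are locally constant. Use relations defined only along $\zeta$, with coefficients depending on $t$. The same argument shows that on $I'$ we have $\F^l=\F^n$ for $l\ge n$, and that the $K_j$ increase with $j$.
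\end{rem}

\section{The geodesic curvature}\label{s:curv}

\subsection{Proof of Proposition~\ref{p:curv}}
Take $t=0$ and let $u$ be the control of $\zeta$. The geodesic $\gamma_\lambda$ has the same $m$-jet as $\zeta$ if and only if $u-u_\lambda=O(s^m)$. By \eqref{eq:res} this is equivalent to $\rho_{u,\lambda}=O(s^m)$. In that case the two functions have the same $m$-th derivative $a$ at $0$, and $\zeta^{(m+1)}(0)-\gamma_\lambda^{(m+1)}(0)=X_a$.

Such covectors $\lambda$ form an affine space with direction $\Lambda_m$, so $a$ ranges over a coset of $W_m$. Hence $\pi_ma$ is independent of $\lambda$, and we can choose $\lambda$ with
\begin{equation}\label{eq:kappa}
\rho_{u,\lambda}(s)=\frac{s^m}{m!}\,\kappa_m+O(s^{m+1}).
\end{equation}
The coset contains $0$ exactly when $\nu(0)>m$. Since $|u|=|u_\lambda|=1$, we have $\kappa_m\cdot u(0)=0$. The last assertion follows from \eqref{eq:calib} and \eqref{eq:kappa}.\qed

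\subsection{Contact structures}
We now spell out what Theorems~\ref{t:main} and~\ref{t:lead} say in two cases. Let $\Delta=\ker\omega$ be contact, with Reeb field $X_0$ and an arbitrary metric. Define $J$ on $\Delta$ by $g(X,JY)=d\omega(X,Y)$. Extend $g$ so that $X_0$ is a unit normal, and let $\nabla$ be the horizontal part of the Levi-Civita connection. Put $\eta(X)=\frac12(\mathcal L_{X_0}g)(X,X)$.

\begin{cor}\label{c:contact}
On a contact manifold every $\zeta$ is regular at all times, and $\kappa_1$ is the component of $\nabla_{\dot\zeta}\dot\zeta$ orthogonal to $J\dot\zeta$. We have
\[
\dsr^2(\zeta(t),\zeta(t+\eps))=\eps^2-\frac{\|\kappa_1(t)\|^2}{12}\,\eps^4+O(\eps^5).
\]
If $\kappa_1\equiv0$, as is always the case in dimension three, write $\nabla_{\dot\zeta}\dot\zeta=h_\zeta J\dot\zeta$ and $k_\zeta=h_\zeta'-\eta(\dot\zeta)$. Then $\kappa_2=k_\zeta J\dot\zeta$ and
\[
\dsr^2(\zeta(t),\zeta(t+\eps))=\eps^2-\frac{\|\kappa_2(t)\|^2}{720}\,\eps^6+O(\eps^7).
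\]
\end{cor}

\begin{proof}
At every jet of nonzero speed, $\F^2=TM$, $K_1=(J\dot\zeta)^\perp$ and $K_2=\Delta$. A normal extremal satisfies $\frac d{ds}\la\lambda,X_a\ra=\la\lambda,[X_u,X_a]\ra$ for $0\le a\le k$. With $h_0=\la\lambda,X_0\ra$ and Koszul's formula, this reads
\[
\nabla_{\dot\gamma}\dot\gamma=h_0J\dot\gamma,\qquad\dot h_0=\eta(\dot\gamma).
\]
The first equation gives $\kappa_1$. If $\kappa_1\equiv0$, the geodesic tangent to $\zeta$ at $t$ with $h_0(t)=h_\zeta(t)$ has the same $2$-jet as $\zeta$, and the third derivatives differ by $k_\zeta J\dot\zeta$. This vector is orthogonal to $K_1$. Apply Theorem~\ref{t:lead} with $m=1$ and $m=2$.
\end{proof}

We claim no priority for these two coefficients, in view of \cite{BK,Ko2}. In dimension three, with $\omega$ normalized so that $J^2=-1$, the function $k_\zeta$ is that of \cite{BK}. By Theorem~\ref{t:main}, $\dsr^2(\zeta(t-\eps/2),\zeta(t+\eps/2))$ is smooth in $(t,\eps)$. It is even in $\eps$, so it equals $\eps^2-k_\zeta^2(t)\eps^6/720+O(\eps^8)$. Replacing $t$ by $t+\eps/2$ gives \eqref{eq:3D}.

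\subsection{Structures of rank two}
\begin{cor}
If $k=2$, then $\zeta$ is regular at $t$ if and only if $\F^{n-1}(t)=T_{\zeta(t)}M$, and in this case $r=n-1$. If $\zeta$ has no abnormal arc, this holds on an open dense subset of $I$.
\end{cor}

\begin{proof}
Since $\dot\zeta\in K_j$, the dimension of the flag grows by at most one at each step after $\F^1$. If $\F^{n-1}=TM$, all dimensions are maximal, hence locally constant, and $r=n-1$. Conversely, at a regular jet the increments are nonincreasing by \eqref{eq:nested}, so Proposition~\ref{p:regular} gives $\F^{n-1}=TM$. The increments are also nonincreasing on $I'$. If $\F^{n-1}\ne TM$ at a point of $I'$, then $\F^{n-1}$ is $D$-invariant nearby, and its annihilator contains a nonzero abnormal lift.
\end{proof}

\section{Deformations with fixed endpoints}\label{s:def}

\subsection{Infinitesimal variations}
Let $c$ be a relation of order $j\ge1$, let $u$ be a smooth control and let $y$ be a smooth scalar function. Define
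\[
V_c(u,y)=\sum_{l=0}^j(-1)^{j+l}\,\partial_s^l(y\,c_l),
\]
where $c_l$ is evaluated at the $j$-jet of $x_u$ at time $s$. If $y$ vanishes to order $j$ at $0$ and at $\eps$, integration by parts gives
\begin{equation}\label{eq:kernel}
(h_{u,\lambda},V_c(u,y))=(-1)^j\int_0^\eps y\sum_lc_l\cdot h^{(l)}\,ds=0\qquad\text{for all }\lambda.
\end{equation}
By \eqref{eq:first}, this variation does not move the endpoint to first order.

When the two zeros of $y$ merge, the variation does not move the flag either. The proof uses that $c$ is a relation for all nearby curves.

\begin{lem}\label{l:key}
Let $v=V_c(u,y)$ with $y(s)=O(s^{2j})$, and let $\lambda\in\Lambda_i$. Then
\[
\psi(s):=\partial_\theta\big|_{\theta=0}\,h_{u+\theta v,\lambda}(s)=O(s^{i+1}).
\]
\end{lem}

\begin{proof}
Linearize $\dot\lambda=\sum u_a\vec h_a(\lambda)$ along the adjoint lift. Let $\Xi$ be the solution with control variation $v$ and $\Xi(0)=0$, so that $\psi=dh(\Xi)$.

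Fix $w_0\in C_c^\infty((0,1),\R^k)$ and put $w(s)=w_0(s/\delta)$ for small $\delta>0$. Let $\widetilde\Xi$ be the solution with control variation $w$ and $\widetilde\Xi(\delta)=0$. It vanishes near $\delta$ and is $O(\delta)$ on $[0,\delta]$. Put $\widetilde\psi=dh(\widetilde\Xi)$.

Let $\Omega$ be the symplectic form, with $\Omega(\cdot,\vec h_a)=dh_a$. The homogeneous linearized equation preserves $\Omega$, so
\[
\tfrac d{ds}\Omega(\Xi,\widetilde\Xi)=w\cdot\psi-v\cdot\widetilde\psi.
\]
Integrate over $[0,\delta]$ and then by parts. All boundary terms vanish, and we get
\begin{equation}\label{eq:dual}
\int_0^\delta w\cdot\psi=\int_0^\delta v\cdot\widetilde\psi=(-1)^j\int_0^\delta y\sum_{l=0}^jc_l\cdot\widetilde\psi^{(l)}.
\end{equation}
Now linearize the identity $\sum c_l\cdot h^{(l)}=0$ along the variation $(\widetilde\Xi,w)$. If $\widetilde c_l$ denotes the variation of $c_l$, then
\[
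\sum_lc_l\cdot\widetilde\psi^{(l)}=-\sum_l\widetilde c_l\cdot h^{(l)}.
\]
Since $c_l$ depends only on $x,u,\dots,u^{(j-1)}$, we have $\widetilde c_l=O(\delta^{1-j})$ on $[0,\delta]$. Since $\lambda\in\Lambda_i$, we have $h^{(l)}=O(\delta^{i-j})$ for $l\le j$. So \eqref{eq:dual} is $O(\delta\cdot\delta^{2j}\cdot\delta^{1-j}\cdot\delta^{i-j})=O(\delta^{i+2})$. In other words,
\[
\int_0^1w_0(\tau)\cdot\psi(\delta\tau)\,d\tau=O(\delta^{i+1}).
\]
As $w_0$ is arbitrary, the Taylor coefficients of $\psi$ of degree at most $i$ vanish.
\end{proof}

\subsection{Flows on Taylor polynomials}
Let $L_j(\tau)=\frac1{j!}\partial_\tau^j(\tau^j(\tau-1)^j)$ be the Legendre polynomials on $[0,1]$. They are orthogonal, $\int_0^1L_j^2=1/(2j+1)$, and integration by parts gives
\begin{equation}\label{eq:legendre}
\frac{\tau^m}{m!}=\sum_{j=0}^m\alpha_{m,j}L_j(\tau),\qquad\alpha_{m,j}=\frac{(2j+1)\,m!}{(m-j)!\,(m+j+1)!}.
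\end{equation}
Note that $b_{m,j}=\alpha_{m,j}^2/(2j+1)$. The polynomials
\[
P_{d,j}(s,\eps)=\eps^dL_j(s/\eps)=\partial_s^jy_{d,j},\qquad y_{d,j}=\tfrac1{j!}\,\eps^{d-j}s^j(s-\eps)^j,\qquad0\le j\le d,
\]
form a basis of the homogeneous polynomials of degree $d$ in $(s,\eps)$.

Fix $N$, and let $\mathcal P$ be the space of $\R^k$-valued polynomials $U(s,\eps)$ of degree at most $N$. We view $U_\eps=U(\cdot,\eps)$ as a control and set $E_U(\eps)=x_{U_\eps}(\eps)$. The flag and the regularity of $U$ mean those of $x_{U_0}$ at time $0$. The symbol $O_d$ denotes a smooth germ that is $O((|s|+|\eps|)^d)$.

We write $U\sim U'$ if $E_U(\eps)-E_{U'}(\eps)=O(\eps^{N+2})$ and $U,U'$ have the same spaces $\F^1,\dots,\F^{N+1}$.

\begin{lem}\label{l:flow}
Let $1\le j\le d\le N$, let $U\in\mathcal P$ be $j$-regular, and let $a\in K_j$. There is $U'\sim U$ in $\mathcal P$ with $U'=U+P_{d,j}a+O_{d+1}$.
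\end{lem}

\begin{proof}
Choose a relation $c$ of order $j$ with $c_j=a$ at the jet of $U$, and let $y=y_{d,j}$. Consider the affine space $\mathcal A=\{A\in\mathcal P:A-U=O_d\}$. Since $j\le d$, all trajectories $x_{A_0}$, $A\in\mathcal A$, have the same $j$-jet at $0$. Hence $V_c(A_\eps,y(\cdot,\eps))$ is a well-defined germ at $(0,0)$. Let $Z(A)$ be its Taylor polynomial of degree $N$. As $y$ is homogeneous of degree $d+j$,
\[
Z(A)=P_{d,j}a+O_{d+1}.
\]
So $Z$ is a smooth vector field on $\mathcal A$.

If $A-A'=O_l$ with $l\ge d$, the $j$-jets of their trajectories differ by $O_{l-j+1}$. Therefore $Z(A)-Z(A')=O_{l+1+d-j}$, and in particular this difference is $O_{l+1}$. Thus each homogeneous component of $Z(A)$ depends only on the components of $A$ of lower degree. The equation $\partial_\theta A=Z(A)$ is solved by successive integrations, for all $\theta$. Let $A^\theta$ be the solution with $A^0=U$, and put $U'=A^1$.

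The field $Z$ differs from $V_c$ by $O_{N+1}$. By \eqref{eq:first} and \eqref{eq:kernel}, $\partial_\theta E_{A^\theta}(\eps)=O(\eps^{N+2})$, uniformly for $\theta\in[0,1]$.

Finally, $y(s,0)=O(s^{2j})$. Suppose that $\Lambda_i$ is independent of $\theta$ for some $i\le N$, as it is for $i=0$. By Lemma~\ref{l:key}, and \eqref{eq:gron} for the truncation error, $\partial_\theta h_{A_0^\theta,\lambda}=O(s^{i+1})$ for $\lambda\in\Lambda_i$. So $S_i$ and its kernel $\Lambda_{i+1}$ are independent of $\theta$. By induction $U'\sim U$.
\end{proof}

For $U\in\mathcal P$ and a smooth curve $\lambda(\eps)$ in $T_p^*M$, write $\rho[U,\lambda](s,\eps)=\rho_{U_\eps,\lambda(\eps)}(s)$. The next proposition removes the leading term of this function.

\begin{prop}\label{p:step}
Let $0\le d\le N$, let $U\in\mathcal P$ be $d$-regular, and suppose that
\[
\rho[U,\lambda]=\sum_{j=0}^dP_{d,j}a_j+O_{d+1}.
\]
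Then there are $U'\sim U$ and a smooth curve $\lambda'(\eps)$ such that
\[
U'=U-\sum_{j=1}^dP_{d,j}\pi_ja_j+O_{d+1},\qquad\rho[U',\lambda']=O_{d+1}.
\]
If $p$, $U$ and $\lambda$ depend smoothly on a parameter, then locally so do $U'$ and $\lambda'$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{l:flow} successively for $j=1,\dots,d$, with $a=-\pi_ja_j$. This gives $U'$, and does not change the $d$-jet of $x_{U_0}$. By \eqref{eq:gron}, the function $h_{U_\eps,\lambda(\eps)}$ changes only by $O_{d+1}$. Since $K_0=0$,
\[
\rho[U',\lambda]=\sum_{j=0}^dP_{d,j}(a_j-\pi_ja_j)+O_{d+1}=\sum_{l=0}^ds^l\eps^{d-l}w_l+O_{d+1}.
\]
Here $w_l$ is a combination of vectors of the spaces $W_j$ with $l\le j\le d$. By \eqref{eq:nested}, $w_l\in W_l$.

By regularity, the spaces $\Lambda_l$ of the controls $U'_\eps$ form a smooth bundle for small $\eps$. Choose a smooth section $\mu_l(\eps)$ with $S_l\mu_l(0)=w_l$. Then $h_{U'_\eps,\mu_l(\eps)}=s^lw_l+O_{l+1}$, and we can take $\lambda'=\lambda+\sum_l\eps^{d-l}\mu_l$.

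The only choices made are sections of vector bundles and preimages under bundle maps of constant rank. They can be made smoothly in a parameter, and the flows then depend smoothly on it.
\end{proof}

\section{Expansion of the distance: proof of Theorem~\ref{t:lead}}\label{s:exp}

Take $t=0$ and $N$ with $\vartheta(N+2)\ge2m+3$. Let $U$ be the Taylor polynomial of degree $N$ of the control $u$ of $\zeta$, and let $\lambda$ be the constant covector in \eqref{eq:kappa}. By \eqref{eq:legendre},
\[
\rho[U,\lambda]=\sum_{j=0}^m\alpha_{m,j}P_{m,j}\kappa_m+O_{m+1}.
\]
Proposition~\ref{p:step} with $d=m$ gives $U'$ and $\lambda'$ such that $\rho[U',\lambda']=O_{m+1}$, $E_{U'}(\eps)=\zeta(\eps)+O(\eps^{N+2})$, and
\[
v:=u-U'_\eps=\sum_{j=1}^m\alpha_{m,j}P_{m,j}\pi_j\kappa_m+O_{m+1}.
\]
By orthogonality of the Legendre polynomials,
\[
\|v\|^2=\eps^{2m+1}\sum_{j=1}^mb_{m,j}|\pi_j\kappa_m|^2+O(\eps^{2m+2}).
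\]
Apply Lemma~\ref{l:energy} to the control $U'_\eps$ and the covector $\lambda'(\eps)$. Since $\|u\|^2=\eps$, formulas \eqref{eq:energy} and \eqref{eq:calib} give
\[
\eps-\|U'_\eps\|^2=\|v\|^2+O(\eps^{2m+2}),\qquad\dsr^2(p,E_{U'}(\eps))=\eps\|U'_\eps\|^2+O(\eps^{2m+4}).
\]
Finally, $\dsr(E_{U'}(\eps),\zeta(\eps))=O(\eps^{2m+3})$ by \eqref{eq:holder}. Hence
\[
\dsr^2(p,\zeta(\eps))=\eps^2-\eps\|v\|^2+O(\eps^{2m+3}),
\]
which is the claim.\qed

\section{Regularity along a smooth horizontal curve: proof of Theorem~\ref{t:main}}\label{s:reg}

\subsection{The exponential map for small times}
In this section the base point varies, and $\gamma_\lambda$ is defined for $\lambda\in T^*M$. Let $A(\lambda,\eps)$ be the derivative of $\lambda\mapsto\gamma_\lambda(\eps)$ along the fiber. Finer asymptotics for this map are given in \cite{ABR,ABP}. We need only the following.

\begin{lem}\label{l:jac}
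If $\gamma_{\lambda_0}$ is regular at $0$, then $A(\lambda,\eps)$ is invertible for $(\lambda,\eps)$ near $(\lambda_0,0)$ with $\eps\ne0$, and $\eps^{2n-1}A^{-1}$ extends smoothly to $\eps=0$.
\end{lem}

\begin{proof}
For $\lambda$ near $\lambda_0$, the spaces $\Lambda_j$ of $\gamma_\lambda$ vary smoothly, and $\Lambda_n=0$ by Proposition~\ref{p:regular}. Choose a smooth basis $\mu_1,\dots,\mu_n$ adapted to this filtration. Then
\[
h_{u_\lambda,\mu_a}(s)=s^{j_a}w_a+O(s^{j_a+1}),\qquad j_a\le n-1,
\]
and the functions $s^{j_a}w_a$ are linearly independent.

Let $v_b$ be the derivative of $u_\lambda$ in the direction $\mu_b$. Differentiating $u_\lambda=h_{u_\lambda,\lambda}$ and using \eqref{eq:gron}, we find $|v_b-h_{u_\lambda,\mu_b}|(s)\le C\int_0^s|v_b|$. Hence $v_b=s^{j_b}w_b+O(s^{j_b+1})$. By \eqref{eq:first},
\[
\la\mu_a(\eps),A\mu_b\ra=\int_0^\eps h_{u_\lambda,\mu_a}\cdot v_b=\eps^{j_a+j_b+1}G_{ab}(\lambda,\eps).
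\]
Here $G$ is smooth, and $G(\lambda,0)$ is the Gram matrix of the functions $s^{j_a}w_a$ on $[0,1]$, which is invertible. The lemma follows since $j_a+j_b+1\le2n-1$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
Let $N=4n$. For $t$ near $t_0$, start from $p=\zeta(t)$, the Taylor polynomial $U\in\mathcal P$ of $s\mapsto u(t+s)$, and $\lambda=0$. Apply Proposition~\ref{p:step} for $d=0,1,\dots,N$, with $t$ as a parameter. Each step preserves the flag, so by Lemma~\ref{l:same} the next step starts again from a regular polynomial.

We end with a regular $\bar U\sim U$ and a smooth map $\bar\lambda(t,\eps)\in T^*_{\zeta(t)}M$ such that $\rho[\bar U,\bar\lambda]=O_{N+1}$. By \eqref{eq:res}, $\bar U_\eps-u_{\bar\lambda(t,\eps)}=O_{N+1}$. Consequently $\gamma_{\bar\lambda(t,0)}$ is regular at $0$, it has unit speed, and
\[
\gamma_{\bar\lambda(t,\eps)}(\eps)=\zeta(t+\eps)+O(\eps^{N+2}).
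\]
For $\mu\in\R^n$, Taylor's formula now gives
\[
\gamma_{\bar\lambda+\eps^{2n}\mu}(\eps)-\zeta(t+\eps)=\eps^{2n}A(\bar\lambda,\eps)\mu+\eps^{4n}R(t,\eps,\mu),
\]
with $R$ smooth. The right side vanishes if
\[
\mu+\eps\,\big(\eps^{2n-1}A(\bar\lambda,\eps)^{-1}\big)R(t,\eps,\mu)=0.
\]
By Lemma~\ref{l:jac} this equation is smooth across $\eps=0$. The implicit function theorem gives a smooth solution $\mu(t,\eps)$.

Thus $\lambda(t,\eps)=\bar\lambda+\eps^{2n}\mu$ is smooth near $(t_0,0)$ and $\gamma_{\lambda(t,\eps)}(\eps)=\zeta(t+\eps)$. These covectors are bounded, so the geodesics are minimizing for small $\eps$, by \eqref{eq:calib}. Therefore
\[
\dsr(\zeta(t),\zeta(t+\eps))=|\eps|\,|h(\lambda(t,\eps))|.
\]
Since $|h(\lambda(t,0))|=1$, the last factor is smooth.

It remains to prove \eqref{eq:main}. Near $t_0$ we have $K_j=\R\dot\zeta$ for $1\le j<r$. By Proposition~\ref{p:curv} and induction, $\kappa_j=0$ for these $j$. So $\nu\ge r$, and $\pi_j\kappa_r=0$ for $j<r$. Theorem~\ref{t:lead} with $m=r$ gives \eqref{eq:main}.\qed

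\section{Curves that are not regular}\label{s:sing}

\subsection{Proof of Theorem~\ref{t:step2}}
The relations need not persist here, and we use second-order terms in their place. The scaling is of the kind used for local controllability in \cite{Su}, and the index argument goes back to \cite{ASa}. Take $t=0$, $p=0$ and $m=\nu(0)<\infty$, so that $\kappa_m\ne0$.

\smallskip
\emph{The rescaled constraint.} Write competitors as $u(s)+\eps^mv(s/\eps)$, with $v\in L^2([0,1],\R^k)$. Let $\Phi_s$ be the flow of $X_{u(s)}$ and put $Y_a^s=(\Phi_s^{-1})_*X_a$. Set $\delta=\eps^{m+1}$ and $G_\tau=\sum v_a(\tau)Y_a^{\eps\tau}$. By variation of constants, the competitor ends at $\zeta(\eps)$ if and only if the solution of $\dot z=\delta G_\tau(z)$, $z(0)=0$, satisfies $z(1)=0$.

Let $\bar G=\int_0^1G_\tau\,d\tau$. Two Picard iterations give, uniformly for bounded $v$,
\[
z(1)=\delta\bar G+\frac{\delta^2}2(\partial_x\bar G)\bar G+\frac{\delta^2}2\iint_{\tau'<\tau}[G_{\tau'},G_\tau]+O(\delta^3),
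\]
with all fields evaluated at $0$. The constraint is equivalent to the vanishing of $\mathcal E_\eps(v)=(1+\frac\delta2\partial_x\bar G(0))^{-1}z(1)$. For $\mu\in T_p^*M$,
\[
\la\mu,\mathcal E_\eps(v)\ra=\eps^{m+1}\int_0^1h_{u,\mu}(\eps\tau)\cdot v(\tau)+\frac{\eps^{2m+2}}2\iint_{\tau'<\tau}v(\tau')\cdot B_\mu(\eps\tau',\eps\tau)v(\tau)+O(\eps^{3m+3}),
\]
where $B_\mu(s',s)_{ab}=\la\mu,[Y_a^{s'},Y_b^s](p)\ra$.

Define a filtration of $T_p^*M$ by
\[
\Lambda'_j=\Lambda_j\quad(j\le m+1),\qquad\Lambda'_{m+2}=\{\mu\in\Lambda_{m+2}:B_\mu(0,0)=0\},\qquad\Lambda'_{m+3}=0,
\]
and choose complements $\Lambda'_j=C_j\oplus\Lambda'_{j+1}$. Since $3m+3\ge2m+4$, for $\mu\in C_j$ we have
\[
\eps^{-m-1-j}\la\mu,\mathcal E_\eps(v)\ra=F^\mu(v)+O(\eps),\qquad F^\mu(v)=\int_0^1\tau^jS_j\mu\cdot v(\tau)\,d\tau+Q^\mu(v).
\]
Here $Q^\mu=0$ for $j\le m$. For $j=m+1$ and $j=m+2$, the form $Q^\mu$ is $\frac12\iint_{\tau'<\tau}v(\tau')\cdot Bv(\tau)$, where $B(\tau',\tau)$ is the Taylor term of degree $j-m-1$ of $B_\mu$.

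Extend linearly in $\mu$. The constraint becomes $F_\eps(v)=0$, where the continuous maps $F_\eps$ converge uniformly on bounded sets to $F:L^2\to T_pM$. The map $F$ is linear plus quadratic. It is weakly sequentially continuous, because its kernels are bounded.

\smallskip
\emph{The index.} We claim that for $\mu\ne0$, either $F^\mu$ is a nonzero linear functional or $Q^\mu$ has infinite negative index. Write $\mu=\sum\mu_j$ with $\mu_j\in C_j$. On the diagonal $\tau'=\tau$, the kernel of $Q^\mu$ is the skew matrix with entries
\[
\la\mu_{m+1},[X_a,X_b]\ra+\tau\la\mu_{m+2},[X_{u(0)},[X_a,X_b]]\ra.
\]
Suppose that the $(a,b)$ entry is nonzero at some $\tau_0\in(0,1)$. On an interval $[\tau_0,\tau_0+\theta]$, consider the controls
\[
\cos\big(2\pi l(\tau-\tau_0)/\theta\big)\,e_a\pm\sin\big(2\pi l(\tau-\tau_0)/\theta\big)\,e_b,\qquad1\le l\le l_0,
\]
extended by zero. With the right sign, the form with kernel frozen at $(\tau_0,\tau_0)$ is negative definite on their span. By rescaling and continuity, so is $Q^\mu$ for small $\theta$. As $l_0$ is arbitrary, the index is infinite.

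Suppose instead that the diagonal kernel vanishes identically. Then $\mu_{m+2}=0$ by the hypothesis of the theorem, and $B_{\mu_{m+1}}(0,0)=0$. So $F^\mu$ is linear. If it were zero, then $S_j\mu_j=0$ and hence $\mu_j\in\Lambda'_{j+1}$ for all $j\le m+1$, which gives $\mu=0$. This proves the claim.

It follows that Lemma~\ref{l:zero} applies at every zero of $F$. In particular, the zeros at which $dF$ is onto, which we call \emph{nondegenerate}, are dense in $F^{-1}(0)$.

\smallskip
\emph{The limit.} Let
\[
\mathcal I(v)=\|v\|^2+2\ell(v),\qquad\ell(v)=\int_0^1\frac{\tau^m}{m!}\,\kappa_m\cdot v(\tau)\,d\tau,\qquad c=-\inf_{F(v)=0}\mathcal I(v).
\]
By \eqref{eq:energy} and \eqref{eq:kappa}, a competitor with the right endpoint and $\int_0^1|u(\eps\tau)+\eps^mv(\tau)|^2d\tau\le2$ satisfies
\[
\int_0^1|u(\eps\tau)+\eps^mv(\tau)|^2d\tau=1+\eps^{2m}\big(\mathcal I(v)+O(\eps)(1+\|v\|^2)\big).
\]
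So minimizing competitors have bounded $v$. Their weak limits are zeros of $F$, and lower semicontinuity gives
\[
\liminf_{\eps\to0}\eps^{-2m-2}\big(\dsr^2(p,\zeta(\eps))-\eps^2\big)\ge-c.
\]
Conversely, let $v$ be a nondegenerate zero of $F$. Restrict to an $n$-dimensional affine space through $v$ on which $F$ is a local diffeomorphism. Brouwer's degree gives zeros $v_\eps\to v$ of $F_\eps$, so the upper limit is at most $\mathcal I(v)$. By density it is at most $-c$.

To see that $c>0$, note that $\kappa_m\notin W_m$. Hence $\ell$ is not a combination of the components of $d_0F$, and does not vanish on $\ker d_0F$. Lemma~\ref{l:zero} gives zeros $\theta w+O(\theta^2)$ of $F$ with $\ell(w)<0$. On them $\mathcal I$ is negative for small $\theta>0$.

\smallskip
\emph{The constant in step two.} On the set $I'$ of Remark~\ref{r:along}, the condition $\nu(t)\ge m$ is the solvability of a linear system of locally constant rank, so it is closed. Thus $\nu$ is upper semicontinuous on $I'$. On any subinterval, the set where $\nu$ attains its minimum is open, so $\nu$ is locally constant on an open dense subset. Suppose that $0$ belongs to this subset and $\nu(0)=m<\infty$.

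Let $(c_0,\dots,c_{m-1})$ be a relation along $\zeta$. For any adjoint lift, $f=\sum c_l\cdot u^{(l)}$ equals $\sum c_l\cdot\rho_{u,\lambda}^{(l)}$. As $\nu\ge m$ near $0$, the function $f$ vanishes near $0$. By \eqref{eq:kappa}, $0=f'(0)=c_{m-1}(0)\cdot\kappa_m$. Therefore $\kappa_m\in W_{m-1}\subset W_j$ for $j<m$.

Every zero $v$ of $F$ is then orthogonal to $\tau^j\kappa_m$ for $j<m$. By \eqref{eq:legendre},
\[
\mathcal I(v)=\|v\|^2+2\alpha_{m,m}(L_m\kappa_m,v)\ge-b_{m,m}|\kappa_m|^2,
\]
with equality for $v=-\alpha_{m,m}L_m\kappa_m$. This $v$ is a zero of $F$. Indeed, $C_{m+2}=0$ in step two. The linear terms vanish because $L_m$ is orthogonal to lower powers and $\kappa_m\in K_m\subset K_{m+1}$. The quadratic terms vanish because $B_\mu(0,0)$ is skew and $v$ has a fixed direction.\qed

\begin{rem}\label{r:cusp}
Smoothness can fail in step two. In the product of the Heisenberg group with $\R$, let the first component of $\zeta$ be the horizontal lift of the cusp $(t^2,t^3)$. Choose the second component so that the speed is one. Between times $-t$ and $t$, the planar chord has length $2|t|^3$ and the enclosed area is $\frac45|t|^5$. By homogeneity, $\dsr^2(\zeta(-t),\zeta(t))$ is a smooth function plus $c|t|^5+o(|t|^5)$ with $c>0$. It is not of class $C^5$.
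\end{rem}

\subsection{Proof of Theorem~\ref{t:counter}}
On the open set $|y|<1$ of $\R^{N+2}$, with coordinates $(x_0,\dots,x_N,y)$, take the orthonormal frame
\[
X_1=(1+y)\partial_{x_0}+\sum_{j=1}^{N-1}x_j\partial_{x_{j+1}}+x_1y\,\partial_{x_4}+y^{2q}\partial_{x_N},\qquad X_2=\partial_y,\qquad X_3=\partial_{x_1},
\]
and let $\zeta(t)=(t,0,\dots,0)$. The term $y^{2q}$ is a sign obstruction of the kind familiar from local controllability \cite{Su}.

We have $[X_3,X_1]=\partial_{x_2}+y\partial_{x_4}$, $[X_2,[X_3,X_1]]=\partial_{x_4}$, and $[\partial_{x_j},X_1]=\partial_{x_{j+1}}$ for $2\le j<N$. So the frame is bracket-generating. For $q=1$ and $N=5$ we also have $[X_2,[X_2,X_1]]=2\partial_{x_5}$ and $[[X_3,X_1],X_1]=\partial_{x_3}+y\partial_{x_5}$, so the step is three.

Along $\zeta$ we have $DX_2=-X_1$ and $D^jX_3=(-1)^j\partial_{x_{j+1}}$ for $j<N$. Hence $\dim\F^j=j+2$ for $1\le j\le N$. Also $K_1=\operatorname{span}\{X_1,X_2\}$ and $\kappa_1=X_2$, so $\nu\equiv1$.

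Translations in $x_0$ are isometries. It is therefore enough to show that $\eps-\dsr(\zeta(0),\zeta(\eps))$ is comparable to $\eps^{1+\beta}$ as $\eps\to0^+$. Note that $\beta>2$.

\smallskip
\emph{A shortcut.} Fix a smooth $\phi\ge0$ supported in $(0,\frac12)$ with $\int\phi=1$, and let $A=\int\phi^{2q}$. For a small constant $\theta>0$, define $l$ by $l+\theta l^{1+\beta}=\eps$. On $[0,l]$ take the first control $w_1=1$ and
\[
y(s)=\theta l^\beta\phi(s/l),\qquad x_{N-1}(s)=-A\theta^{2q}l^{2q\beta}\phi(s/l-\tfrac12),\qquad x_j=\dot x_{j+1}\quad(1\le j\le N-2).
\]
Since $x_1y=0$, this defines a horizontal curve from $\zeta(0)$. It ends at $\zeta(\eps)$, because $\int(1+y)=\eps$ and $\int(x_{N-1}+y^{2q})=0$. The other controls satisfy
\[
w_2=O(\theta l^{\beta-1}),\qquad w_3=O(\theta^{2q}l^{2q\beta-N+1})=O(\theta^{2q}l^{\beta/2}).
\]
Its length is thus at most $l+C\theta^2l^{1+\beta}$. For small $\theta$ this is at most $\eps-\frac\theta2l^{1+\beta}$.

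\smallskip
\emph{There is no better shortcut.} Consider a unit speed horizontal curve from $\zeta(0)$ to $\zeta(\eps)$, with control $w$ and length $L<\eps$. Put
\[
a=\max|y|,\qquad b=\int|y|,\qquad e=\int(1-w_1),\qquad Y=\int y^{2q}.
\]
Then $\int(w_2^2+w_3^2)\le2e$. From $\eps=\int(1+y)w_1$ we get
\begin{equation}\label{eq:gain}
0<\eps-L\le b-e,\qquad\text{hence}\qquad e\le b\le a\eps.
\end{equation}
It follows that $|y|,|x_1|\le\sqrt{2b\eps}$, and so $a\le2\eps^2$. Integrating the equations for $x_2,\dots,x_{N-1}$ gives $|x_j|\le C\sqrt b\,\eps^{j-1/2}$ for $1\le j\le N-1$. Since $x_N(L)=0$,
\[
\int w_1y^{2q}=-\int w_1x_{N-1}\le C\sqrt b\,\eps^{N-1/2}.
\]
We compare the left side with $Y$. From $a^{q+1}\le(q+1)\int|y|^q|w_2|$ we get $a^{2q+2}\le CYe$. By \eqref{eq:gain},
\[
Y-\int w_1y^{2q}\le ea^{2q}\le CY(e/a)^2\le C\eps^2Y.
\]
For small $\eps$, these estimates and H\"older's inequality yield
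\[
b^{2q}\eps^{1-2q}\le Y\le C\sqrt b\,\eps^{N-1/2}.
\]
Hence $b\le C\eps^{1+\beta}$, and $\eps-L\le C\eps^{1+\beta}$ by \eqref{eq:gain}.\qed

\appendix
\section{Zeros of quadratic maps}

We use the following result of Agrachev and Sachkov \cite[Lemma~20.8]{AS}. Let $Q$ be a quadratic map from a finite-dimensional space to $\R^l$. If $\mu Q$ has negative index at least $l$ for every nonzero covector $\mu$, then $Q$ has a zero at which its differential is onto. As above, we call such zeros nondegenerate.

\begin{lem}\label{l:zero}
Let $F$ be the sum of a continuous linear map and a continuous quadratic map $Q$ from a Hilbert space to $\R^n$, and let $F(v)=0$. Suppose that $\mu Q$ has infinite negative index for every $\mu\ne0$ that annihilates the image of $d_vF$. Then there is $w\in\ker d_vF$ such that $F$ has nondegenerate zeros $v+\theta w+O(\theta^2)$ for small $\theta>0$. If $\ell$ is a continuous linear functional that does not vanish on $\ker d_vF$, we can require $\ell(w)<0$.
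\end{lem}

\begin{proof}
Let $\bar Q$ be $Q$ modulo the image of $d_vF$, and take $\ell=0$ if no functional is given. The indices remain infinite on $\ker d_vF\cap\ker\ell$, which has finite codimension. By compactness of the unit sphere of covectors, this space has a finite-dimensional subspace $Z$ on which every $\mu\bar Q$ with $\mu\ne0$ has negative index at least $n$. So $\bar Q|_Z$ has a nondegenerate zero $w$. (If $d_vF$ is onto, every point is such a zero.)

If $\ell$ does not vanish on $\ker d_vF$, enlarge $Z$ by a vector of $\ker d_vF$ on which $\ell<0$. By the implicit function theorem we can move $w$ to a nondegenerate zero with $\ell(w)<0$.

Let $Z'$ be a complement of $\ker d_vF$. For $a\in Z'$ and $b\in Z$,
\[
\theta^{-2}F(v+\theta b+\theta^2a)=d_vF\,a+Q(b+\theta a).
\]
At $\theta=0$ the right side has a nondegenerate zero $(a_0,w)$. By the implicit function theorem it persists, smoothly in $\theta$. This gives the required zeros of $F$.
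\end{proof}

\end{document}
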